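\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{hyperref}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\title{Random and smoothed knapsack in linear expected time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a $0/1$ knapsack instance with arbitrary capacity whose $n$ weight--profit pairs are drawn independently from (possibly different) $L$-log-Lipschitz densities on $[0,1]^2$. We give a deterministic algorithm that always finds an optimal solution and has expected running time $O(L^{C}n)$, for an absolute constant $C$. For uniformly random instances this gives the optimal bound $O(n)$, in place of the bound $n(\log n)^{O(1)}$ of Beier and V\"ocking. For Gaussian perturbations of the weights and profits of a worst-case instance, it lowers the dependence on $n$ from cubic to linear.
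\end{abstract}

\maketitle

\section{Introduction}
An instance of the \emph{knapsack problem} consists of a capacity $W\geq 0$ and $n$ items $z_i=(w_i,p_i)\in[0,1]^2$, where $w_i$ is the \emph{weight} and $p_i$ the \emph{profit} of item $i$. The task is to find a set of items of largest total profit among those of total weight at most $W$. The problem is NP-hard, yet practical solvers handle random instances in roughly linear time. This behavior has been studied in two main models:
\begin{itemize}
    \item the \emph{uniform model}, in which the items are independent and uniform on $[0,1]^2$;
    \item the \emph{smoothed model} of Spielman and Teng~\cite{ST}, in which an adversary chooses an instance and the items are then perturbed by a small amount of noise.
\end{itemize}

Most solvers follow Balas and Zemel~\cite{BZ}: they compute the greedy solution and then reoptimize over a small \emph{core} of items. In the uniform model, Lueker~\cite{Lueker82} showed that the expected integrality gap is $O((\log n)^2/n)$, and Goldberg and Marchetti-Spaccamela~\cite{GMS} obtained, for each $\eps>0$, a polynomial-time core algorithm that succeeds with probability $1-\eps$. See~\cite{DF,DDM,BDHT} for extensions to several constraints.

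Beier and V\"ocking~\cite{BVpoly} were the first to achieve polynomial expected time. The best bounds of which we are aware are
\[
n(\log n)^{O(1)} \quad\text{in the uniform model}\qquad\text{and}\qquad O(\phi n^3)\quad\text{in the smoothed model},
\]
where $\phi$ bounds the density of the noise. The first is due to Beier and V\"ocking~\cite{BVcore}. The second comes from the analysis by Beier, R\"oglin, R\"osner, and V\"ocking~\cite{BRRV} of the Nemhauser--Ullmann algorithm; see also~\cite{Roglin}. These results leave open the true order of growth in $n$, and in particular whether an exact algorithm can run in linear expected time. We show that it can.

To treat the two models together, we use a condition familiar from the smoothed analysis of the simplex method~\cite{DH}. For a positive integer $L$, call a probability density $f$ on $[0,1]^2$ \emph{$L$-log-Lipschitz} if $f(z)\leq e^{L\norm{z-z'}_\infty}f(z')$ for all $z,z'\in[0,1]^2$. The uniform density qualifies with $L=1$. A spherical Gaussian of standard deviation $\sigma$, centered anywhere in the square and conditioned to lie in the square, qualifies with $L=\lceil 2\sigma^{-2}\rceil$.

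\begin{theorem}\label{thm:main}
There are a deterministic algorithm for the knapsack problem, which always returns an optimal solution, and an absolute constant $C$ such that the following holds. Let $W\geq 0$ be arbitrary, and let $z_1,\ldots,z_n$ be independent with $L$-log-Lipschitz densities $f_1,\ldots,f_n$. Then the running time $T$ of the algorithm satisfies
\[
\EE(T)\lesssim L^{C}n .
\]
Moreover, we have $\EE(T)\lesssim n$ whenever $L\leq(\log n)^{1/10}$.
\end{theorem}

The algorithm is not told $L$ or the densities. The dependence on $n$ matches the time needed to read the input. We have not optimized the dependence on $L$: the proof gives $C=125$, as well as the bound $\EE(T)\lesssim L^{25}n(\log n)^{10}$. We stress that both coordinates of each item are perturbed here. The bound of~\cite{BRRV} also holds when only one coordinate is random, and our theorem does not cover that case.

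The heart of the matter is a comparison of two constants. A second moment calculation shows that about $\log_2 n$ well-chosen items suffice to fill the knapsack almost exactly. A count of integer partitions then shows that all competing solutions can be searched by meeting in the middle with lists of length about $n^{\kappa}$, where
\[
\kappa=\frac{\pi}{2\sqrt6\,\log 2}=0.925\ldots<1.
\]
We describe the algorithm in Section~\ref{sec:algorithm} and prove two lemmas on random subset sums in Section~\ref{sec:sums}. We obtain a near-linear bound in Section~\ref{sec:near} and remove the logarithms in Section~\ref{sec:linear}. Section~\ref{sec:questions} lists some open problems.

\subsection{Notation and preliminaries}
As in the works above, arithmetic operations and comparisons on real numbers have unit cost. We ignore ties that occur with probability $0$; the algorithm may handle them by exhaustive search. We assume throughout that $n\geq 3$.

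The notations $f\lesssim g$ and $f=O(g)$ mean that $\abs{f}\leq Cg$ for an absolute constant $C$, and $o(\cdot)$ refers to the limit $n\to\infty$. Logarithms are natural unless a base is shown. For numbers $a_i$ and a set of indices $D$, we write $a(D):=\sum_{i\in D}a_i$. The Lebesgue measure of $A\subseteq\mathbb R$ is $\abs{A}$.

If $\psi$ is a probability density on $[0,1]$ whose logarithm is $L$-Lipschitz, then $1\geq\psi(t)\int_0^1e^{-L\abs{t-t'}}\,dt'\geq\psi(t)(1-e^{-L})/L$, so $\psi\leq 2L$. This applies to the density of $w_i$ and to the conditional density of $p_i$ given $w_i$. Since $f_i\geq 1$ somewhere, we find that
\begin{equation}\label{eq:density}
e^{-L}\leq f_i\leq 4L^2.
\end{equation}

We use the following standard tail estimates (see~\cite[Chapter~4]{MU}).

\begin{theorem}[Chernoff--Hoeffding bounds]
If $Y$ is a sum of independent indicator variables, $\mu_-\leq\EE(Y)\leq\mu_+$, and $0<\beta\leq 1$, then
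\[
\PP[Y\leq(1-\beta)\mu_-]\leq e^{-\beta^2\mu_-/2}\quad\text{and}\quad\PP[Y\geq(1+\beta)\mu_+]\leq e^{-\beta^2\mu_+/3}.
\]
If $Y$ is a sum of $s$ independent variables with values in $[-2,2]$, then $\PP[\abs{Y-\EE(Y)}\geq t]\leq 2e^{-t^2/(8s)}$.
\end{theorem}

\section{The algorithm}\label{sec:algorithm}
The algorithm runs two exact procedures in alternating steps and stops as soon as either one finishes. The first is usually very fast, but we have no useful bound on its expected running time. The second is slower by logarithmic factors, but its running time has a controlled tail.

\subsection{Losses}
We begin with the standard reformulation in terms of reduced profits (see~\cite{GMS,BVcore}). Given an item $j$, write $z_j=ru$, where $r:=\max(w_j,p_j)$ and $u=(u_1,u_2)$, and put $\omega:=u_1u_2=\min(u_1,u_2)$. Define
\[
y_i:=u_1p_i-u_2w_i,\qquad \ell_i:=\abs{y_i},\qquad G:=\{i:y_i>0\},\qquad b:=\frac{W-w(G)}{u_1}.
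\]
We call $\ell_i$ the \emph{loss} of item $i$. The set $G$ consists of the items whose profit-to-weight ratio exceeds that of $j$, and each of them has weight at most $u_1$. Set $v_i:=-w_i/u_1$ for $i\in G$ and $v_i:=w_i/u_1$ for $i\notin G$, and let $N(\gamma)$ be the number of items $i\neq j$ with $\ell_i\leq\gamma$.

We say that $j$ is the \emph{break item} if $0\leq b<r$. If there is no break item, then all the items fit and the algorithm stops. Otherwise the break item is unique, and repeated median selection finds it in time $O(n)$~\cite{BZ}. For the rest of this section, $j$ is the break item.

Write a candidate solution as a symmetric difference $G\triangle D$. It respects the capacity exactly when $v(D)\leq b$, in which case we call $D$ \emph{feasible}. Since $y(G\triangle D)=y(G)-\ell(D)$, we have
\[
u_1\,p(G\triangle D)=y(G)+u_2W-\cost(D),\quad\text{where}\quad\cost(D):=\ell(D)+\omega\,(b-v(D)).
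\]
Our task is therefore to find a feasible set $D^*$ of least cost. Writing $\Gamma:=\cost(D^*)$ and comparing with the empty set, we obtain
\begin{equation}\label{eq:trivial}
\ell(D^*)\leq\Gamma\leq\omega\leq 1.
\end{equation}

\subsection{Meeting in the middle}
The first procedure applies the two-list method of Horowitz and Sahni~\cite{HS} to a core; such combinations were studied experimentally in~\cite{BVexp}. Put $\alpha:=1.001$, and try the budgets $\gamma=n^{-2},\alpha n^{-2},\alpha^2n^{-2},\ldots$ in turn, as follows.
\begin{enumerate}
    \item Take the items of loss at most $\gamma$ in order of increasing loss, starting with $j$, and deal them alternately into two piles.
    \item For each pile, list its subsets of total loss at most $\gamma$.
    \item Find a feasible set of least cost among the unions of one set from each list. If its cost is at most $\gamma$, return it.
\end{enumerate}
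By \eqref{eq:trivial}, the procedure stops at the first budget $\gamma\geq\Gamma$ and returns an optimal set. Let $M$ be the length of the longer list in this last round; earlier lists are no longer.

Step (1) uses a heap, built once in time $O(n)$. Step (2) is a depth-first search taking constant time per set. In step (3) we minimize $(\ell-\omega v)(D_1)+(\ell-\omega v)(D_2)$ subject to $v(D_1)+v(D_2)\leq b$, by sorting one list according to $v$, computing prefix minima, and using binary search. There are $O(\log n)$ rounds, so the running time is
\begin{equation}\label{eq:T1}
T_1\lesssim n+M\log(2M)\log n.
\end{equation}

\subsection{Rounding the profits}
The second procedure is a variant of the adaptive rounding of Beier and V\"ocking~\cite{BVwin}. Let $\zeta$ be the difference in profit between the best and the \emph{third}-best solutions of the instance, replaced by $1$ if it exceeds $1$ or if there are fewer than three solutions.

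\begin{lemma}\label{lem:rounding}
There is a routine that takes a nonempty set $K$ of items and, if it halts, returns a feasible subset of $K$ of least cost. If $D^*\subseteq K$, then it halts in time $O(\abs{K}^3/\zeta)$.
\end{lemma}

\begin{proof}
Consider only solutions that agree with $G$ outside $K$. For $\eta=1,\frac12,\frac14,\ldots$, round the profits of the items of $K$ down to multiples of $\eta$. By dynamic programming, find the (at most) three lightest subsets of $K$ with each rounded profit. In time $O(\abs{K}^2/\eta)$, this yields three solutions of largest rounded profit that respect the capacity.

If fewer than three exist, or if the third trails the first by at least $\abs{K}\eta$, then one of the first two has the largest true profit, and we halt. Otherwise all three are within $2\abs{K}\eta$ of the largest true profit. When $D^*\subseteq K$, this is impossible once $\eta<\zeta/(2\abs{K})$.
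\end{proof}

We apply this routine to cores of two kinds. For $t\in\{1,2,4,\ldots\}$ with $t<n$, and for $t=n$, let $K_t$ consist of the $t$ items of least loss. We accept the output for $K_t$ if its cost is at most the loss of every item outside $K_t$. An accepted output is optimal, and the output is accepted whenever $t\geq N(\Gamma)+1$.

For the second kind, say that $i'$ \emph{beats} $i$ if both lie outside $G$ and $i'$ is lighter and more profitable, or if both lie in $G$ and $i'$ is heavier and less profitable. If $i\in D^*$ and $i'$ beats $i$, then $i'\in D^*$, since otherwise exchanging them would improve the solution. Let $k$ be the largest size of a set of total loss at most $1$. Then $\abs{D^*}\leq k$ by \eqref{eq:trivial}, so $D^*$ is contained in the set $K^*$ of items beaten by fewer than $k$ others. We always accept the output for $K^*$.

All these sets can be computed in time $O(n\log n)$, by sorting and counting inversions. The second procedure runs the $O(\log n)$ copies of the routine in rotation until an output is accepted. Its running time is
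\begin{equation}\label{eq:T2}
T_2\lesssim n\log n+\frac{m^3\log n}{\zeta},\quad\text{where}\quad m:=\min\big(N(\Gamma)+1,\abs{K^*}\big).
\end{equation}
Altogether $T\lesssim n+\min(T_1,T_2)$. When there is no break item, we set $M,m,T_1,T_2$ to $0$.

\subsection{Near-ties}
We use the third-best solution because $1/\zeta$ then has finite moments beyond the first. The next lemma is a simple case of the generalized winner gap estimates of R\"oglin and Teng~\cite{RT}.

\begin{lemma}\label{lem:ties}
We have $\PP[\zeta<\eps]\leq 32(nL\eps)^2$ for $0<\eps\leq 1$. Consequently, $\EE(\zeta^{-3/2})^{2/3}\lesssim nL$.
\end{lemma}

\begin{proof}
Condition on the weights. This fixes the family of solutions, and the profits remain independent with densities at most $2L$. Any three distinct sets have distinct intersections with some pair $\{i,i'\}$. So fix a pair and three of its four subsets, and condition on all profits except $p_i,p_{i'}$. The best profit of a solution meeting the pair in $S$, if there is one, equals $p(S)$ plus a constant depending on $S$.

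Among our three subsets, two differ only in $i$ and two differ only in $i'$. If the three best profits are within $\eps$ of one another, then $p_i$ and $p_{i'}$ are thus confined to fixed intervals of length $2\eps$, which has probability at most $(4L\eps)^2$. Summing over the $4\binom n2$ choices proves the first claim, and integrating the tail proves the second.
\end{proof}

\section{Random subset sums}\label{sec:sums}
To bound $\Gamma$, we need a set $D$ of small loss with $v(D)$ just below $b$. We produce many values of $v(D)$ in two stages. The first stage uses as few variables as possible but covers only a small proportion of the targets. The second stage is wasteful, but it needs few variables to cover nearly all the remaining targets.

For $1\leq a\leq L$, let $J_a$ be the middle half of the interval $[(a-1)/L,a/L]$. Call a random variable \emph{regular} if it takes values in $[-2,2]$ and has a density that is at most $2L$ everywhere and at least $1/10$ on $J_a\cup(-J_a)$ for some $a$.

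\subsection{Covering a small proportion}
The first stage is a second moment calculation; compare~\cite{Lueker82} and, for cyclic groups, \cite[Lemma~3.1]{KMS}.

\begin{lemma}\label{lem:second}
Let $v_1,\ldots,v_s$ be independent and regular, and let $\eps>0$. With probability at least $1-\eps$, every family $\cD$ of at least $2^{s-2}$ subsets of $\{1,\ldots,s\}$ satisfies
\[
\abs[\Big]{\bigcup_{D\in\cD}\big(v(D)+[0,2^{-s}]\big)}\geq\frac{\eps}{80L}.
\]
\end{lemma}

\begin{proof}
Let $Z$ count the ordered pairs of subsets $D,D'$ with $\abs{v(D)-v(D')}\leq 2^{-s}$. For $D\neq D'$ the difference has density at most $2L$, so $\EE(Z)\leq 2^s+4^s\cdot 4L2^{-s}\leq 5L2^s$. With probability at least $1-\eps$ we thus have $Z\leq 5L2^s/\eps$. In that case, let $F$ be the sum of the indicator functions of the intervals in the statement. Then $\int F\geq 1/4$ and $\int F^2\leq 2^{-s}Z\leq 5L/\eps$. By Cauchy--Schwarz, the support of $F$ has measure at least $(\int F)^2/\int F^2\geq\eps/(80L)$.
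\end{proof}

\subsection{Covering almost everything}
The second stage rests on the growth argument of Lueker~\cite{Lueker98}.

\begin{lemma}\label{lem:sprinkle}
There is an absolute constant $C_0\geq 3$ such that the following holds. Let $X\geq 1$ and $0<\eps\leq 1/2$, and let $A\subseteq[-X,X]$ be a Borel set with $\abs{A}\geq\eps$. Let $v_1,\ldots,v_R$ be independent and regular, where $R\geq C_0L^3(X+\log\eps^{-1})$, and let $\Sigma$ be the set of their subset sums. Then
\[
\EE\big(\abs{[-2,2]\setminus(A+\Sigma)}\big)\lesssim\eps.
\]
\end{lemma}

\begin{proof}
Set $Q:=1/(4L)$ and $q:=\lceil C_1L(X+\log\eps^{-1})\rceil$, where $C_1$ is a large constant and $C_0$ is much larger. Form at least $(R-L)/2$ disjoint pairs of variables such that the two members of each pair have the same $J_a$. At any $x\in[-Q,Q]$, the sum of a pair has density at least $\abs{J_a\cap(J_a+x)}/100\geq 1/(400L)$. Its law is therefore a mixture in which the uniform distribution on $[-Q,Q]$ has weight $1/(800L^2)$. Reveal which component each pair uses. By Chernoff's bound, with probability at least $1-\eps$ we obtain $2q$ pair sums $d_1,\ldots,d_{2q}$ that are independent and uniform on $[-Q,Q]$.

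Choose an interval $I\subseteq[-X-1,X+1]$ of length $Q$ with $\abs{A\cap I}\geq\eps Q/(3X)$. Define
\[
A_0:=A\cap I,\qquad A_{t+1}:=\big(A_t\cup(A_t+d_{t+1})\big)\cap I,\qquad \xi_t:=\abs{A_t}/Q.
\]
Given $A_t$, each point of $I\setminus A_t$ belongs to $A_{t+1}$ with probability $\xi_t/2$. So the increment $\xi_{t+1}-\xi_t$ has conditional mean $\xi_t(1-\xi_t)/2$, while it never exceeds $\min(\xi_t,1-\xi_t)\leq 2\xi_t(1-\xi_t)$. Hence it is at least $\xi_t(1-\xi_t)/4$ with conditional probability at least $1/8$. Each such step multiplies $\xi_t/(1-\xi_t)$ by at least $(5-\xi_t)/(4-\xi_t)\geq 5/4$, and no step decreases this ratio. After $O(\log(X/\eps))$ such steps the ratio exceeds $1/\eps$. Comparing with a binomial variable, we conclude that $\xi_q\geq 1-\eps$ with probability at least $1-\eps$.

Finally, with probability at least $1-\eps$, each of $[Q/2,Q]$ and $[-Q,-Q/2]$ contains at least $2(X+3)/Q$ of the variables $d_{q+1},\ldots,d_{2q}$. The partial sums of these two groups, together with $0$, run from below $-X-3$ to above $X+3$ with gaps in $[Q/2,Q]$. The corresponding translates of $I$ cover $[-2,2]$, and $O(1/Q)$ of them meet it. In each translate, $A+\Sigma$ misses a set of measure at most $\eps Q$. The three exceptional events contribute at most $12\eps$ to the expectation.
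\end{proof}

\section{A near-linear bound}\label{sec:near}
In this section we show that the core size $m$ is bounded by a polynomial in $L$ and $\log n$ with very high probability. The break item depends on the whole instance, so we do not condition on its identity. Instead we fix an index $j$, condition on $z_j$, and use the notation of Section~\ref{sec:algorithm} whether or not $j$ turns out to be the break item. The other items then remain independent.

\subsection{Items of small loss}
Put
\[
h_i:=\int_0^1f_i(tu)\,dt\qquad\text{and}\qquad\rho:=2\sum_{i\neq j}h_i.
\]
By \eqref{eq:density}, we have $2(n-1)e^{-L}\leq\rho\leq 8L^2n$. The next lemma shows that the smallest losses are spaced about $1/\rho$ apart.

\begin{lemma}\label{lem:local}
There is an absolute constant $c_0>0$ such that the following hold for each $i\neq j$.
\begin{enumerate}
    \item The density of $y_i$ at any point $y$ is at most $e^{L\abs{y}}h_i$.
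    \item If $\delta:=L\abs{y}/\omega\leq c_0$, then this density is $(1+O(\delta))h_i$ and at least $\frac34h_i$. Moreover, conditionally on $\ell_i=\abs{y}$, the variable $v_i$ is regular and has mean $O(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize the line $y_i=y$ by $(\omega t-y,t)$ if $u=(\omega,1)$, and by $(t,\omega t+y)$ if $u=(1,\omega)$. In both cases the Jacobian in $(t,y)$ has absolute value $1$, points of the square have $t\in[0,1]$, and the point with parameter $t$ is within $\abs{y}$ of $tu$. This proves (1).

For (2), use instead $t:=w_i/u_1=\abs{v_i}$, so that $z_i=(u_1t,u_2t+y/u_1)$. The Jacobian is again $1$. Put $\tau:=\abs{y}/\omega$. The set of $t$ for which this point lies in the square contains $[\tau,1-\tau]$ and is contained in $[0,1+\tau]$, and the point is within $2\tau$ of $\min(t,1)u$. The function $\psi(t):=f_i(tu)/h_i$ is a probability density on $[0,1]$ with $L$-Lipschitz logarithm, so $\psi\leq 2L$. Thus the joint density of $(t,y)$ is $(1+O(\delta))h_i\psi(t)$ for $t\in[\tau,1-\tau]$, and it is at most $(1+O(\delta))2Lh_i$ on the remaining values of $t$, which have measure at most $3\tau$. Integrating over $t$ gives the claim about the density of $y_i$.

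The same estimates hold at $-y$, and the sign of $v_i$ is opposite to that of $y_i$. So the conditional density of $v_i$ at $\pm t$ is $(\frac12+O(\delta))\psi(t)$ for $t\in[\tau,1-\tau]$, and it is at most $2L$ everywhere. In particular, the mean is $O(\delta)$. Since $\psi\geq 1$ somewhere, we have $\psi\geq 1/e$ on some $J_a$. For small $c_0$ we have $J_a\subseteq[\tau,1-\tau]$, and regularity follows from $1/(2e)>1/10$.
\end{proof}

Note that $N(\gamma)$ is a sum of independent indicators, and that the $v_i$ remain independent after we condition on all the losses. Write $(1),(2),\ldots,(n-1)$ for the items other than $j$ in order of increasing loss.

The target $b$ depends on the $v_i$, and we set aside item $(1)$ to deal with this. If we insist on packing that item, then the remaining target is
\[
b^\circ:=b-\max(v_{(1)},0)=\frac{W}{u_1}+\sum_{i\geq 2}\min(v_{(i)},0)-\abs{v_{(1)}}.
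\]
Condition on the losses, and suppose that $v_{(1)}$ is regular. Since $\abs{v_{(1)}}$ has density at most $4L$, every set $U$ determined by $v_{(2)},v_{(3)},\ldots$ satisfies
\begin{equation}\label{eq:target}
\PP[b^\circ\in U]\leq 4L\,\EE(\abs{U}).
\end{equation}
If $j$ is the break item, then $b^\circ\in[-2,2]$, and for $D\subseteq\{(2),(3),\ldots\}$ we have
\begin{equation}\label{eq:cost}
b^\circ\in v(D)+[0,\Delta]\quad\Longrightarrow\quad\Gamma\leq\ell_{(1)}+\ell(D)+\Delta.
\end{equation}

\subsection{Smallness of the core}
We start with a crude form of Lueker's bound on the integrality gap.

\begin{lemma}\label{lem:crude}
Suppose that $L\leq n$. With probability $1-O(n^{-98})$, the break item (if there is one) satisfies $\rho\Gamma\lesssim L^6(\log n)^2$.
\end{lemma}

\begin{proof}
Fix $j$ and $z_j$, and set $R:=\lceil C_0L^3(1+100\log n)\rceil$ and $\gamma:=4R/\rho$. If $L\gamma/\omega>c_0$, then \eqref{eq:trivial} already gives $\rho\Gamma\leq\rho\omega\lesssim LR$. Otherwise $\EE(N(\gamma))\geq 3R$ by Lemma~\ref{lem:local}, so $N(\gamma)\geq R+1$ with probability at least $1-n^{-100}$. Condition on losses with this property. Then $v_{(1)},\ldots,v_{(R+1)}$ are regular.

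Apply Lemma~\ref{lem:sprinkle} to $v_{(2)},\ldots,v_{(R+1)}$, with $X=1$, $\eps=n^{-100}$, and $A=[0,\eps]$. By \eqref{eq:target}, the probability that $b^\circ\in[-2,2]\setminus(A+\Sigma)$ is $O(n^{-99})$. If this does not happen and $j$ is the break item, then \eqref{eq:cost} gives $\rho\Gamma\leq 4R(R+1)+\rho n^{-100}\lesssim R^2$. A union bound over $j$ finishes the proof.
\end{proof}

When $L$ is large, this does not make $N(\Gamma)$ small: the line through the break item may pass between clusters of items, so that $\rho$ is tiny. The core $K^*$ is designed for this situation.

\begin{proposition}\label{prop:core}
With probability $1-O(n^{-98})$, we have $m\lesssim L^8(\log n)^3$.
\end{proposition}

\begin{proof}
Since $m\leq n$, we may assume that $L\leq n$. Let $H:=\lceil C_2L^6(\log n)^2\rceil$, where $C_2$ is large enough that Lemma~\ref{lem:crude} gives $\rho\Gamma\leq H$. For each $j$, put $\gamma:=\min(H/\rho,2/L)$. Given $z_j$, Lemma~\ref{lem:local} shows that $\EE(N(\gamma))\leq e^2H$. So with probability $1-O(n^{-98})$ we have $N(\gamma)\leq 15H$ for every $j$. If the break item has $H/\rho\leq 2/L$, then $\Gamma\leq\gamma$ and $m\leq 15H+1$, as desired.

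Suppose instead that $\gamma=2/L$. Then $k\leq k_0:=16H+L$. Divide the square into $L^2$ cells of side $1/L$. The function $u_1p-u_2w$ varies by at most $2/L$ on a cell, so a cell containing an item of loss greater than $2/L$ has all or none of its items in $G$. Call an item \emph{extreme} if its cell contains fewer than $k_0$ lighter and more profitable items, or fewer than $k_0$ heavier and less profitable items. All but $15H+1$ of the items of $K^*$ are extreme. It therefore suffices to show that each cell has $O(k_0\log n)$ extreme items with probability $1-O(n^{-100})$. This statement does not involve the break item.

Fix a cell, condition on which items lie in it and on their weights, and list these items by increasing weight. Their profits, rescaled to $[0,1]$, are independent with densities between $1/e$ and $e$. Let $t\geq 6k_0$ be a power of $2$ that is less than the number of items in the cell, and call a rescaled profit \emph{high} if it exceeds $1-6k_0/t$. With probability at least $1-2e^{-k_0/4}$, at least $k_0$ of the first $t$ profits are high and at most $40k_0$ of the next $t$ are high. Then all but $40k_0$ of the latter items have $k_0$ lighter and more profitable items in the cell. Summing over $t$, we find at most $12k_0+40k_0\log_2n$ extreme items of the first type. The second type is symmetric.
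\end{proof}

\begin{proposition}\label{prop:near}
For every event $\cE$, we have $\EE(T_2\mathbf 1_{\cE})\lesssim L^{25}n(\log n)^{10}\,\PP[\cE]^{1/6}$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:core} and the bound $m\leq n$ give $\EE(m^{18})^{1/6}\lesssim L^{24}(\log n)^9$. H\"older's inequality gives
\[
\EE(m^3\zeta^{-1}\mathbf 1_{\cE})\leq\EE(m^{18})^{1/6}\,\EE(\zeta^{-3/2})^{2/3}\,\PP[\cE]^{1/6}.
\]
Now combine Lemma~\ref{lem:ties} with \eqref{eq:T2}.
\end{proof}

\section{Removing the logarithms}\label{sec:linear}
In view of Proposition~\ref{prop:near}, it remains to show that, for small $L$, the first procedure takes linear time outside an event whose probability is smaller than every power of $1/\log n$. Throughout this section $n$ is large, and
\[
\lambda:=\log n,\qquad L\leq\lambda^{0.1},\qquad\eps:=\exp(-\lambda^{0.2}),\qquad s:=\lceil\log_2n\rceil,\qquad R:=\lceil\lambda^{0.95}\rceil.
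\]
In particular, $\sqrt n\leq\rho\leq 8L^2n$. We repeat the argument of Lemma~\ref{lem:crude}, but now Lemma~\ref{lem:second} does most of the work, so that only $(1+o(1))s$ items are needed. The resulting failure probability is too large for a union bound over $j$. We get around this by showing that few indices have a chance of being the break item.

\subsection{Counting partitions}
We bound the lengths of the lists by comparing sets of small loss with integer partitions, as is done for sums of sparse generators in~\cite[Lemma~2.4]{KMS}; see also~\cite{GMS,DDM}. We need the following classical estimate, with its sharp exponent.

\begin{lemma}\label{lem:partitions}
For $B>0$, the number of sets of positive integers with sum at most $B$ is at most $\exp(\pi\sqrt{B/3})$.
\end{lemma}

\begin{proof}
For any $\beta>0$, this number is at most
\[
e^{\beta B}\prod_{a\geq 1}(1+e^{-\beta a})\leq\exp\Big(\beta B+\int_0^\infty\log(1+e^{-\beta x})\,dx\Big)=\exp\Big(\beta B+\frac{\pi^2}{12\beta}\Big).
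\]
Take $\beta=\pi/\sqrt{12B}$.
\end{proof}

\subsection{Shortness of the lists}
Fix $j$ and $z_j$. Call an item $i\neq j$ \emph{near} if $\ell_i\leq\lambda^3/\rho$, and \emph{far} otherwise; each item is far with probability $1-o(1)$. Let $z_i':=z_i$ if $i$ is far. If $i$ is near, let $z_i'$ be a fresh sample from $f_i$ conditioned to be far. Given $z_j$, the family $z'=(z_i')_{i\neq j}$ is independent of the set of near items and of their positions.

\begin{proposition}\label{prop:lists}
There is an event $\cB_j$ with $\PP[\cB_j\mid z_j,z']\lesssim L\eps$ such that, if $j$ is the break item and $\cB_j$ does not occur, then $M\leq n^{0.93}$.
\end{proposition}

\begin{proof}
Condition on $z_j$ and $z'$. This does not affect the law of the near items, and it fixes the far items once we know which items are near. We let $\cB_j$ be the union of the exceptional events below.

\smallskip\noindent\emph{The losses.} By Lemma~\ref{lem:local}, we have $\EE(N(t/\rho))\leq(1+o(1))t$ for $t\leq\lambda^3$. If $\rho\omega\geq\lambda^{1.5}$ and $t\leq 2\lambda$, then $Lt/(\rho\omega)\leq 2\lambda^{-0.4}$, and hence $\EE(N(t/\rho))=(1+o(1))t$. By Chernoff's bound, with probability $1-O(\eps)$ we have
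\begin{align}
N(t/\rho)&\leq\alpha t&&\text{for all integers $t\in[R,\lambda^3]$},\label{eq:few}\\
N(t/\rho)&\geq t/\alpha&&\text{for all integers $t\in[R,2\lambda]$, provided that $\rho\omega\geq\lambda^{1.5}$}.\label{eq:many}
\end{align}
Condition on a set of near items and on losses for them that satisfy \eqref{eq:few} and \eqref{eq:many}.

\smallskip\noindent\emph{The gap.} We claim that, outside an event of probability $O(L\eps)$, if $j$ is the break item then
\begin{equation}\label{eq:gap}
\rho\Gamma\leq(\alpha+o(1))s^2/4.
\end{equation}
For $\rho\omega<\lambda^{1.5}$ this follows from \eqref{eq:trivial}, so assume that $\rho\omega\geq\lambda^{1.5}$. For $i\leq R+s+1$, the bound \eqref{eq:many} gives $\rho\ell_{(i)}\leq\alpha i+R\leq 2\lambda$. The corresponding variables $v_{(i)}$ are therefore independent and regular, with means $O(\lambda^{-0.4})$. Writing $P:=\{(R+2),\ldots,(R+s+1)\}$, we also have
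\begin{equation}\label{eq:losses}
\rho\big(\ell_{(1)}+\cdots+\ell_{(R+1)}\big)=o(s^2)\quad\text{and}\quad\rho\,\ell(P)\leq(\alpha+o(1))s^2/2.
\end{equation}

Let $\cD$ consist of the sets $D\subseteq P$ with $\ell(D)\leq\ell(P)/2$ and $\abs{v(D)-v(P)/2}\leq 2\sqrt s$. Taking complements shows that at least half of the subsets of $P$ satisfy the first condition. For a uniformly random subset, $v(D)$ has mean $v(P)/2$ and variance at most $s$, so at most a quarter of the subsets violate the second. Thus $\abs{\cD}\geq 2^{s-2}$. Put
\[
A:=\bigcup_{D\in\cD}\big(v(D)+[0,2^{-s}]\big).
\]
With probability $1-O(\eps)$, Lemma~\ref{lem:second} gives $\abs{A}\geq\eps/(80L)\geq\eps^2$, and Hoeffding's bound gives $\abs{v(P)}\lesssim\lambda^{0.6}$. In that case $A\subseteq[-X,X]$ for some $X\lesssim\lambda^{0.6}$.

Since $L^3(X+\log\eps^{-2})\lesssim\lambda^{0.9}=o(R)$, we may now apply Lemma~\ref{lem:sprinkle} to $v_{(2)},\ldots,v_{(R+1)}$, with $\eps^2$ in place of $\eps$. Including the exceptional cases, the set $U:=[-2,2]\setminus(A+\Sigma)$ has $\EE(\abs{U})\lesssim\eps$. By \eqref{eq:target}, we have $b^\circ\notin U$ with probability $1-O(L\eps)$. Then \eqref{eq:gap} follows from \eqref{eq:cost} and \eqref{eq:losses}, because $\rho2^{-s}\leq 8L^2=o(s^2)$.

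\smallskip\noindent\emph{The lists.} Suppose that $j$ is the break item and \eqref{eq:gap} holds. The last budget $\gamma$ is at most $\alpha\max(\Gamma,n^{-2})$, so $\rho\gamma\leq(\alpha^2+o(1))s^2/4$. If $i>2R$ and $\ell_{(i)}\leq\gamma$, then \eqref{eq:few} with $t=\max(R,\lceil\rho\ell_{(i)}\rceil)$ gives $\rho\ell_{(i)}\geq i/\alpha-1$.

Remove the first $2R$ items from one of the piles. The $a$th remaining item is $(i)$ for some $i\geq 2a+4R-2$, so its loss is at least $2a/(\alpha\rho)$. A set of remaining items of total loss at most $\gamma$ thus corresponds to a set of positive integers $a$ with sum at most
\[
\alpha\rho\gamma/2\leq(\alpha^3+o(1))s^2/8\leq 0.1255\,s^2.
\]
Since $\pi\sqrt{0.1255/3}<0.928\log 2$, Lemma~\ref{lem:partitions} gives
\[
M\leq 2^{2R}\exp\big(\pi s\sqrt{0.1255/3}\big)\leq n^{0.93}.\qedhere
\]
\end{proof}

\subsection{Summing over the break item}
In the next lemma, $b$ and $u$ are the quantities attached to the summation index $j$.

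\begin{lemma}\label{lem:candidates}
For $H\geq 1$, we have $\sum_{j=1}^n\PP[\abs{b}\leq H\text{ and }u_1\geq n^{-2}]\lesssim e^LH\log n$.
\end{lemma}

\begin{proof}
The $j$th event depends on $z_j=ru$ only through $u$. Given $u$, the density of $r$ on $[0,1]$ is proportional to $rf_j(ru)$, so $r\geq 1/2$ with probability at least $\frac34e^{-L}$. It therefore suffices to show that in every instance only $O(H\log n)$ items have $\abs{b}\leq H$, $u_1\geq n^{-2}$, and $r\geq 1/2$.

Consider those with $u_1$ in a dyadic interval $(\tau/2,\tau]$. Each has weight greater than $\tau/4$. The associated numbers $w(G)$ are partial sums of the weights in order of decreasing profit-to-weight ratio, so they are more than $\tau/4$ apart. They all lie within $H\tau$ of $W$, so there are at most $8H+1$ of them. There are $O(\log n)$ dyadic intervals to consider.
\end{proof}

\begin{proposition}\label{prop:fast}
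We have $\PP[M>n^{0.93}]\lesssim\exp(-\lambda^{0.2}/2)$.
\end{proposition}

\begin{proof}
Fix $j$ and $z_j$, and let $b'$ be the value of $b$ computed from $z'$. An item of $G$ has weight at most $u_1$, so $\abs{b-b'}$ is at most the number of near items. This is at most $3\lambda^3$ with probability at least $1-n^{-2}$. If $j$ is the break item, then $\abs{b}\leq 1$. Since $b'$ is determined by $z_j$ and $z'$, Proposition~\ref{prop:lists} gives
\begin{align*}
\PP[j\text{ is the break item and }\cB_j\mid z_j]&\leq\PP[\abs{b'}\leq 4\lambda^3\text{ and }\cB_j\mid z_j]+n^{-2}\\
&\lesssim L\eps\,\PP[\abs{b'}\leq 4\lambda^3\mid z_j]+n^{-2}\\
&\lesssim L\eps\,\PP[\abs{b}\leq 7\lambda^3\mid z_j]+n^{-2}.
\end{align*}
We have $u_1\geq w_j$, and the probability that some weight is below $n^{-2}$ is at most $2L/n$. Averaging over those $z_j$ with $u_1\geq n^{-2}$, summing over $j$, and applying Lemma~\ref{lem:candidates}, we obtain
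\[
\PP[M>n^{0.93}]\lesssim L/n+L\eps\cdot e^L\lambda^4\lesssim\exp(-\lambda^{0.2}/2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both procedures return only optimal solutions, and the first always halts, so the algorithm is correct. Taking $\cE$ to be the whole space in Proposition~\ref{prop:near} gives $\EE(T)\lesssim L^{25}n(\log n)^{10}$ for every $L$. This proves the theorem for bounded $n$, and it gives $\EE(T)\lesssim L^{125}n$ when $L>(\log n)^{1/10}$.

Suppose now that $n$ is large and $L\leq(\log n)^{1/10}$, and let $\cE$ be the event that $M>n^{0.93}$. Outside $\cE$, we have $T_1\lesssim n$ by \eqref{eq:T1}. Propositions~\ref{prop:near} and~\ref{prop:fast} then give
\[
\EE(T)\lesssim n+\EE(T_2\mathbf 1_{\cE})\lesssim n+n\lambda^{12.5}\exp(-\lambda^{0.2}/12)\lesssim n.\qedhere
\]
\end{proof}

\section{Further questions}\label{sec:questions}
Several natural problems remain open.
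\begin{enumerate}
    \item Is near-linear expected time possible when the weights are adversarial and only the profits are perturbed? The weights may then have additive structure, so the arguments of Section~\ref{sec:sums} do not apply.

    \item What is the right dependence on $L$? In particular, does the bound $\EE(T)\lesssim n$ persist for $L$ as large as a small power of $n$?

    \item For random instances whose profits lie within $\delta$ of the weights, Beier and V\"ocking~\cite{BVcore} obtained expected time $n/\delta$ up to logarithmic factors. Can meeting in the middle reduce this to $O(n+(n/\delta)^{c})$ for some $c<1$?

    \item For which numbers of constraints, beyond one, can the random multidimensional knapsack problem of~\cite{DF} be solved in linear expected time?
\end{enumerate}

\end{document}
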